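\documentclass[11pt,a4paper]{amsart}
\usepackage[top=4cm,bottom=4cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The Lee-Metric Plotkin Bound and Its Optimal Codes]{A Short Proof of the Lee-Metric Plotkin Bound and Its Optimal Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B05, 94B65}
\keywords{Lee metric, Plotkin bound, codes over rings, optimal codes, equidistant codes}

\begin{document}

\begin{abstract}
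We give a short and self-contained proof of the Plotkin-like bound of Byrne and Weger for linear codes over $\Z/p^s\Z$, of the characterization of its optimal codes, and of their sparsity. The bound follows by counting arcs on a circle. The characterization needs neither Ball's theorem on MDS codes, nor Wood's theory of constant-weight codes, nor the extension theorem for the Lee weight. It is also sharper than the original: for $p\geq5$, every optimal code has rank one. The identity that settles rank one also determines all linear Lee-equidistant codes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A bound on the minimum distance raises two further questions: which codes attain it, and how common they are. For the Singleton bound in the Hamming metric, these questions lead to maximum distance separable (MDS) codes, which abound over large fields. In the Lee metric, optimal codes are much scarcer.

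Plotkin's averaging argument was carried over to the Lee metric by Wyner and Graham \cite{wyner} and sharpened for free codes by Chiang and Wolf \cite{wolf}. The main result of Byrne and Weger \cite{BW} covers all linear codes $\mC\subseteq(\Z/p^s\Z)^n$. It states that a code of rank $K$ satisfies
\[
d_L(\mC)\leq A(p,s,1)(n-K+1),
\]
where the explicit constant $A(p,s,1)$ can be lowered to $A(p,s,\ell)$ if some word of minimum Hamming weight has order $p^\ell$. They go on to characterize the optimal codes and show that their density is zero. Their proof of the bound computes the average weight of a module from its support subtype, separately for odd and even $p$. Their characterization rests on three substantial results: the MDS conjecture for prime fields \cite{ball}, Wood's description of constant-weight codes \cite{wood}, and the extension theorem for Lee isometries \cite{dyshko}. Over prime fields, the last of these was derived in \cite{DLW} from the non-vanishing of Dirichlet $L$-functions.

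Further bounds were found by Bariffi and Weger \cite{bariffi} and by Alderson \cite{alderson}, whose work is the closest to ours. For $\ell=1$, Alderson obtains the inequality in a few lines by averaging over the socle. For $K\geq2$, his results show that equality requires $n-K\leq2$. To restrict $p$ as well, he relies on Wood's theorem.

Here we prove the bound, the characterization and the density statement from first principles. One counting lemma gives the bound for all $p$ and $\ell$ at once, without computing any average weight. The larger saving is in the characterization. In rank at least two, we follow Alderson's average by an estimate for just three codewords, which forces $p\leq3$. In rank one, we invert the Fourier series of the triangle wave. These two steps replace all three results quoted above.

The counting lemma is a classical inequality for points on a circle, usually attributed to Fejes T\'oth \cite{fejes}, and we use it in the manner of Plotkin. The inversion of the triangle wave goes back to Chebyshev \cite{chebyshev}, and Fourier analysis of the Lee weight also underlies \cite{dyshko}. To our knowledge, the three-word step, the complete exclusion of rank $K\geq2$ for $p\geq5$, and this use of Chebyshev's inversion are new.

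Section \ref{sec:prelim} fixes notation and Section \ref{sec:init} proves the two lemmas. Section \ref{sec:overview} records some corrections that the statements of \cite{BW} require. Section \ref{sec:main} proves the bound, the characterization and the density result. Section \ref{sec:equi}, on which nothing else depends, treats Lee-equidistant codes.

\section{Preliminaries}\label{sec:prelim}

Let $p$ be a prime, $q=p^s$ and $R=\Z/q\Z$. A \emph{code} is a non-zero submodule $\mC\subseteq R^n$. Its \emph{rank} $K$ is the number of summands in a decomposition of $\mC$ into non-trivial cyclic groups. The \emph{order} of a codeword is its additive order.

The Lee weight of $a\in\{0,\ldots,q-1\}$ is $w_L(a)=\min\{a,q-a\}$, and the Lee weight of a word is the sum of the weights of its entries. We write $w_H$ for the Hamming weight, and $d_L(\mC)$ and $d_H(\mC)$ for the least weights of non-zero codewords. A code is \emph{Lee-equidistant} if its non-zero words all have the same Lee weight. Two codes are \emph{equivalent} if they differ by a permutation of the coordinates and changes of sign.

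The \emph{socle} $\mC_0=\{c\in\mC\mid pc=0\}$ has $p^K$ elements. Thus $\mC_0=p^{s-1}\mS$ for a unique $K$-dimensional subspace $\mS\subseteq\F_p^n$, and
\[
w_L(p^{s-1}x)=p^{s-1}w_L(x)\qquad(x\in\F_p^n),
\]
where the weight on the right is taken modulo $p$. After permuting coordinates, $\mS$ has a generator matrix $(\mathrm{Id}_K\mid B)$. Any of its rows shows that
\begin{equation}\label{eq:singleton}
\mC\text{ contains a word of order $p$ and Hamming weight at most }n-K+1.
\end{equation}
The subspace $\mS$ is MDS if all its non-zero words have Hamming weight at least $n-K+1$.

\begin{definition}
For $1\leq\ell\leq s$ and $m=p^\ell$, put
\[
A(p,s,\ell)=\frac{q\lfloor m^2/4\rfloor}{m(m-1)}.
\]
\end{definition}

This equals $p^{s-\ell}(p^\ell+1)/4$ for odd $p$ and $2^{s-2+\ell}/(2^\ell-1)$ for $p=2$, so it is the constant of \cite{BW}. It is strictly decreasing in $\ell$.

\section{Initial Observations}\label{sec:init}

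The first lemma is all that the bound requires.

\begin{lemma}\label{lem:arcs}
Any $a_1,\ldots,a_m\in R$, not necessarily distinct, satisfy
\[
\sum_{i,j=1}^m w_L(a_i-a_j)\leq q\left\lfloor\frac{m^2}{4}\right\rfloor.
\]
\end{lemma}

\begin{proof}
Let $M=\lfloor q/2\rfloor$ and consider the arcs $I_u=\{u+1,\ldots,u+M\}$ for $u\in R$. The values of $u$ with $a\in I_u$ form a block of $M$ consecutive residues. The block for $b$ is a shift of it by $w_L(a-b)\leq M$ steps. Since $2M\leq q$, exactly $w_L(a-b)$ values of $u$ have $a\in I_u$ and $b\notin I_u$. Hence, if $a_i\in I_u$ for $k_u$ indices $i$, the sum equals $\sum_{u\in R}k_u(m-k_u)$. Each term is at most $\lfloor m^2/4\rfloor$.
\end{proof}

For the three points $0,a,b$, the lemma says that
\begin{equation}\label{eq:triangle}
w_L(a)+w_L(b)+w_L(a-b)\leq q.
\end{equation}

The second lemma is needed only for optimal codes of rank one and for Section \ref{sec:equi}. Let $\mu$ be the M\"obius function. For a real function $f$ on a finite abelian group, define
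\[
Tf(x)=\sum_{k\geq1\text{ odd}}\frac{f(kx)}{k^2},
\qquad
Uf(x)=\sum_{k\geq1\text{ odd}}\frac{\mu(k)f(kx)}{k^2}.
\]
The series converge absolutely and $\sum_{k\mid r}\mu(k)=0$ for $r>1$, so $T$ and $U$ are inverse to each other.

\begin{lemma}\label{lem:cos}
For $x\in R^n$, let $F(x)=\sum_{j=1}^n\bigl(1-\cos(2\pi x_j/q)\bigr)$. Then
\[
F=\frac{\pi^2}{2q}\,Uw_L.
\]
\end{lemma}

\begin{proof}
The distance from a real number $\theta$ to $\Z$ has the familiar Fourier expansion
\[
\frac{2}{\pi^2}\sum_{k\geq1\text{ odd}}\frac{1-\cos(2\pi k\theta)}{k^2}.
\]
Taking $\theta=x_j/q$ and summing over $j$ gives $w_L=\frac{2q}{\pi^2}TF$. Now apply $U$.
\end{proof}

\section{Overview of the Existing Statements}\label{sec:overview}

Three statements in the December 2021 preprint of \cite{BW} fail if read literally. We explain in which form we prove them.

First, the bound is printed with $\lfloor A(p,s,\ell)\rfloor$ in place of $A(p,s,\ell)$. The code $\langle(1,2)\rangle$ over $\Z/5\Z$ has $d_L=3>\lfloor3/2\rfloor\cdot2$, so only the whole product may be rounded down. The corrected form also appears in \cite{alderson}.

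Second, the printed hypothesis for general $\ell$ asks for a codeword $y$ divisible by $p^{s-\ell}$ with $w_H(y)=d_H(\langle y\rangle)$. The proof in \cite{BW} uses a word of order $p^\ell$ with $w_H(y)=d_H(\mC)$, and we adopt that hypothesis. The printed one is too weak. For instance, the code $\langle(0,1,1),(2,0,0),(0,0,2)\rangle$ over $\Z/4\Z$ satisfies it with $y=(0,1,1)$ and $\ell=2$, but has $n=K=3$ and $d_L=2>A(2,2,2)=4/3$.

Third, the characterization for odd $p$ asserts that an optimal code has $n\leq p+1$ and $n-K+1\in\{p-1,(p-1)/2\}$. This overlooks some codes of rank one and some codes with $p=3$. Theorem \ref{thm:char} includes these, and shows that none of the listed parameters with $p\geq5$ and $K\geq2$ occurs.

\section{The Plotkin-like Bound}\label{sec:main}

\begin{theorem}\label{thm:bound}
Let $\mC\subseteq R^n$ be a code of rank $K$. Every non-zero $y\in\mC$ of order $p^\ell$ satisfies
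\begin{equation}\label{eq:word}
d_L(\mC)\leq A(p,s,\ell)\,w_H(y).
\end{equation}
In particular,
\begin{equation}\label{eq:bound}
d_L(\mC)\leq A(p,s,1)(n-K+1),
\end{equation}
and if some codeword of minimum Hamming weight has order $p^\ell$, then
\[
d_L(\mC)\leq A(p,s,\ell)\,d_H(\mC)\leq A(p,s,\ell)(n-K+1).
\]
\end{theorem}

\begin{proof}
Add up the Lee distances between all ordered pairs of the $m=p^\ell$ multiples of $y$. The total is at least $m(m-1)d_L(\mC)$. Only the $w_H(y)$ coordinates in the support of $y$ contribute, and by Lemma \ref{lem:arcs} each contributes at most $q\lfloor m^2/4\rfloor$. This proves \eqref{eq:word}, and the other claims follow from \eqref{eq:singleton}.
\end{proof}

\subsection{Characterization}

We call a code \emph{optimal} if it attains \eqref{eq:bound} with equality. A \emph{replication} of a word is a concatenation of one or more copies of it.

\begin{theorem}\label{thm:char}
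Let $\mC\subseteq R^n$ be an optimal code of rank $K$. Then $\mS$ is MDS, and the following hold.
\begin{enumerate}
\item If $K\geq2$, then $p\leq3$, and either $K\in\{n-1,n\}$ or $(p,n,K)=(3,4,2)$. All these parameters occur, for every $s$.
\item If $K=1$, then up to equivalence $\mC$ is generated by a replication of $p^{s-1}(1,2,\ldots,\lfloor p/2\rfloor)$. All such codes are optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d=n-K+1$ and $\sigma=\sum_{a\in\F_p}w_L(a)=\lfloor p^2/4\rfloor$, so that $A(p,s,1)=p^{s-1}\sigma/(p-1)$. Every non-zero $x\in\mS$ satisfies
\begin{equation}\label{eq:opt}
w_H(x)\geq d\qquad\text{and}\qquad w_L(x)\geq\frac{d\sigma}{p-1}.
\end{equation}
The first inequality is \eqref{eq:word} for $y=p^{s-1}x$, and the second is $w_L(y)\geq d_L(\mC)$. In particular, $\mS$ is MDS.

\smallskip
(1) Let $g$ and $h$ be the first two rows of the generator matrix $(\mathrm{Id}_K\mid B)$ of $\mS$. The matrix $B$ has $d-1$ columns, and by \eqref{eq:opt} it has no zero entry.

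Following \cite{alderson}, consider the $p$ words $g+th$ with $t\in\F_p$. Their first entry is $1$. The second entry and each of the last $d-1$ entries run once through $\F_p$, and all other entries are zero. Their weights therefore add up to $p+d\sigma$, and \eqref{eq:opt} gives $pd\sigma/(p-1)\leq p+d\sigma$. Hence
\begin{equation}\label{eq:d}
d\leq\frac{p(p-1)}{\sigma}\leq\frac{4p}{p+1}<4.
\end{equation}

Let $p$ be odd, so that $\sigma/(p-1)=(p+1)/4$. If $d=1$, then $1=w_L(g)\geq(p+1)/4$ and $p=3$. If $d\geq2$, replace $g$ and $h$ by their negatives where necessary, so that their last entries $a$ and $b$ lie in $\{1,\ldots,(p-1)/2\}$. Now add the weights of the three words $g$, $h$ and $g-h$. The first two coordinates contribute $4$ in total. The last contributes $a+b+|a-b|=2\max\{a,b\}\leq p-1$. Each of the other $d-2$ columns of $B$ contributes at most $p$, by \eqref{eq:triangle} over $\F_p$. Thus
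\[
3\cdot\frac{d(p+1)}{4}\leq3+(d-1)p,
\qquad\text{that is,}\qquad
(4-d)(p-3)\leq0.
\]
Since $d<4$, we again get $p=3$.

If $d\leq2$, then $K\in\{n-1,n\}$. If $d=3$, then $p=3$ by \eqref{eq:d}, and the rows of $B$ have the form $(\pm1,\pm1)$. Among any three of them, two agree up to sign, which would give a word of Hamming weight $2$ in $\mS$. So $K=2$ and $n=4$.

For $p\leq3$, the Lee and Hamming weights on $\F_p$ coincide and $A(p,s,1)=p^{s-1}$. Hence $p^{s-1}\mS$ is optimal whenever $\mS$ is MDS. The full space, the code of words with sum zero, and the ternary code $\langle(1,0,1,1),(0,1,1,2)\rangle$ realize all the listed parameters.

\smallskip
(2) Let $\mC=\langle y\rangle$, with $y$ of order $p^\ell$. As $A(p,s,\ell)$ is strictly decreasing in $\ell$, optimality and \eqref{eq:word} force $\ell=1$ and $w_H(y)=n$. So $y=p^{s-1}x$, where $x\in\F_p^n$ has no zero entry.

For any such $x$, the weights of its $p-1$ non-zero multiples add up to $n\sigma$. Thus $\langle p^{s-1}x\rangle$ is optimal if and only if $w_L(tx)$ is the same for all $t\in\F_p\setminus\{0\}$. This holds for replications of $(1,\ldots,\lfloor p/2\rfloor)$, because multiplication by $t$ permutes the pairs $\{a,-a\}$.

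Conversely, suppose that it holds for $x$. Then for each integer $k$, the weight $w_L(ktx)$ is independent of $t\neq0$. By Lemma \ref{lem:cos} with $q=p$, so is $F(tx)$. If $N(a)$ counts the occurrences of $a$ in the word $(x,-x)$, then
\[
\sum_{a\in\F_p}N(a)e^{2\pi ita/p}=2n-2F(tx).
\]
The Fourier transform of $N$ is therefore constant away from zero, and by Fourier inversion so is $N$. Hence all non-zero pairs $\{a,-a\}$ are represented equally often in $x$.
\end{proof}

\subsection{Density}

\begin{corollary}\label{cor:density}
Among the codes of rank $K$ in $R^n$, the proportion of optimal codes is zero if $p>2n+1$. It is at most $(p-1)^n/(p^n-1)$ if $n\geq5$ and $K<n$. In particular, it tends to zero when either $p$ or $n$ tends to infinity and the other parameters are fixed.
\end{corollary}

\begin{proof}
If $p>2n+1$, then $p\geq5$. By Theorem \ref{thm:char}, an optimal code would have $n$ divisible by $(p-1)/2$, which is impossible.

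Let $n\geq5$ and $K<n$. The group $\mathrm{GL}_n(R)$ permutes the codes of rank $K$, and acts transitively on the $K$-dimensional subspaces of $\F_p^n$ by reduction modulo $p$. So each such subspace occurs as $\mS$ for equally many codes. For an optimal code, $\mS$ is MDS and $K\in\{1,n-1\}$. Then $\mS$ or $\mS^\perp$, respectively, is a line spanned by a vector without zero entries. These make up a proportion $(p-1)^n/(p^n-1)$ of all lines.
\end{proof}

\section{Characterization of Lee-equidistant Codes}\label{sec:equi}

The argument for rank one extends to all Lee-equidistant codes, which were studied in \cite{wood} and in the last section of \cite{BW}. As we recall it, the multiplicities below already occur in Wood's construction, so we claim only the proof.

Let $\lambda_1,\ldots,\lambda_n\colon\mC\to R$ be the coordinate maps of a code $\mC$. For a homomorphism $\lambda\colon\mC\to R$, let $N(\lambda)$ count the occurrences of $\lambda$ in the list $\lambda_1,\ldots,\lambda_n,-\lambda_1,\ldots,-\lambda_n$. The values $N(\lambda)$ for $\lambda\neq0$ determine the code up to equivalence and zero coordinates.

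\begin{theorem}\label{thm:equi}
A code $\mC$ of rank $K$ is Lee-equidistant if and only if there is a constant $\gamma>0$ such that, for all $\lambda\neq0$,
\[
N(\lambda)=
\begin{cases}
\gamma\,(1-p^{K-2}) & \text{if $p$ is odd and $\lambda$ vanishes on $\mC_0$},\\
\gamma & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $w>0$, and let $f$ be the function on $\mC$ that equals $0$ at zero and $w$ elsewhere. By Lemma \ref{lem:cos} and the invertibility of $U$, we have $w_L=f$ on $\mC$ if and only if $F=\frac{\pi^2}{2q}Uf$ on $\mC$.

Put $\varepsilon=1/(p^2-1)$ for odd $p$, and $\varepsilon=0$ for $p=2$. By the Euler product, the sum of $\mu(k)/k^2$ over odd $k$ is $8/\pi^2$, and over odd $k$ prime to $p$ it is $8(1+\varepsilon)/\pi^2$. A squarefree $k$ annihilates a non-zero $c\in\mC$ exactly when $c\in\mC_0$ and $p\mid k$. The condition therefore reads
\[
F=\frac{4w}{q}\Bigl(1+\varepsilon\mathbf{1}_{\mC_0}-(1+\varepsilon)\mathbf{1}_{\{0\}}\Bigr),
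\]
where $\mathbf{1}$ denotes an indicator function.

Both sides vanish at zero, so they agree if and only if their Fourier coefficients agree at every non-trivial character of $\mC$. These characters are the maps $c\mapsto e^{2\pi i\lambda(c)/q}$ with $\lambda\neq0$. Comparing coefficients gives
\[
\frac{|\mC|}{2}N(\lambda)=\frac{4w}{q}\bigl(1+\varepsilon-\varepsilon p^K\delta_\lambda\bigr),
\]
where $\delta_\lambda=1$ if $\lambda$ vanishes on $\mC_0$ and $\delta_\lambda=0$ otherwise. Since $\varepsilon/(1+\varepsilon)=p^{-2}$ for odd $p$, this is the claim with $\gamma=8w(1+\varepsilon)/(q|\mC|)$.
\end{proof}

Suppose that $p$ is odd and $\mC\neq\mC_0$. Then some $\lambda\neq0$ vanishes on $\mC_0$, so $N(\lambda)\geq0$ gives Wood's restriction $K\leq2$. For $K=1$, the shortest code has the multiplicities $p$ and $p-1$ found in \cite{BW}. For $K=2$, it has one coordinate for each pair $\pm\lambda$ that does not vanish on the socle. These maps separate the points of any $R$-module of rank two, so every such module occurs, contrary to a non-existence statement in the preprint of \cite{BW}.

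\begin{example}
Of the $72$ vectors in $(\Z/9\Z)^2$ that are not divisible by $3$, take one from each pair $\pm v$ as a column of a generator matrix. The resulting code is free of rank $2$ and length $36$, and all its non-zero words have Lee weight $81$.
\end{example}

\end{document}
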